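\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sign}{sign}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\MB}{\mathcal{M}_{\mathcal{B}}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Fl}{\mathbf{F}}
\newcommand{\Ma}{\mathbf{M}_\alpha}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\weak}{\rightharpoonup}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
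\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\title{Line tension for dislocations in three-dimensional\\ nonlinear elasticity without diluteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the line-tension energy of dislocations as the $\Gamma$-limit of a three-dimensional, geometrically nonlinear elastic energy, with no assumption on the shape or the separation of the lines. For energies with quadratic growth, the diluteness hypothesis of Garroni, Marziani and Scala is replaced by a bound $\eps^{-o(1)}$ on the mass of the dislocation density, where $\eps$ is the lattice spacing. The usual core energy provides such a bound, and no negative power of $\eps$ can be allowed in its place. For energies with mixed growth no hypothesis on the dislocations is needed.
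\end{abstract}

\noindent{\bf AMS subject classification:} 49J45, 49Q15, 74B20, 74C05.

\section{Introduction}

A dislocation is a curve in a crystal around which the elastic strain has a nonzero circulation, the Burgers vector, which belongs to a lattice $\mathcal B$ (see \cite{HL}). In semi-discrete models a network of dislocations in a body $\Om\subset\R^3$ is a divergence-free measure $\mu=b\otimes t\,\Ha^1\res\gamma$, and the strain satisfies $\curl\beta=\eps\mu$, where $\eps$ is the lattice spacing. Such a strain is not square integrable. One therefore either mollifies $\mu$ at scale $\eps$ or lets the energy density $W$ grow subquadratically at infinity. In both cases a line of unit length costs an energy of order $\eps^2|\log\eps|$, and the problem is to find the limit of
\begin{equation}\label{intro1}
\frac1{\eps^2|\log\eps|}\int_\Om W(\beta)\,dx .
\end{equation}

For linear elasticity this was done by Conti, Garroni and Ortiz \cite{CGO}. Their limit is a line-tension energy, whose density is the relaxation, in the sense of Conti, Garroni and Massaccesi \cite{CGMas}, of the self-energy of a straight dislocation. Garroni, Marziani and Scala \cite{GMS} treated geometrically nonlinear energies with quadratic growth. Conti, Garroni and Marziani \cite{CGMar} then gave a unified approach which includes mixed growth, and a lattice model was studied in \cite{CGO2}. All these results assume that the dislocations are \emph{dilute}: $\gamma$ must consist of segments whose lengths, mutual distances and angles are bounded below by $\eps^{o(1)}$. Thus the lines are required to be straight and isolated at almost all the scales that produce the logarithm. Whether compactness and the sharp lower bound hold without this restriction is left open in the introductions of \cite{GMS} and \cite{CGMar}.

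More is known in reduced geometries. In the plane, the separation hypothesis of \cite{GLP,SZ,MSZ} was removed for linear energies by De Luca, Garroni and Ponsiglione \cite{DGP} and by Ginster \cite{Gi}. They add a core energy proportional to $|\mu|(\Om)$ and adapt the ball construction of Jerrard and Sandier \cite{Je,Sa}. For lines confined to one slip plane no diluteness is needed \cite{GM,CGMu}. For Ginzburg--Landau energies the sharp three-dimensional bound follows from the planar one by slicing \cite{ABO}. That method does not apply directly here, because the energy does not control rotations and the line tension has to be relaxed.

In this paper we remove the diluteness assumption in three dimensions. For mixed growth we prove compactness and $\Gamma$-convergence of \eqref{intro1} among all dislocation densities. For the quadratic model of \cite{GMS} we prove the same whenever $|\mu|(\Om)\le\eps^{-o(1)}$, in particular in the presence of the core energy of \cite{DGP,Gi}. This condition is optimal: if the mass may be a negative power of $\eps$, a cloud of small loops can screen a line and the lower bound is false.

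The proof has two parts. The first is a recursive estimate across scales (Section~\ref{sec:uniform}). We measure $\mu$ in balls of radius $r$ by its flat norm, and sum a power $\alpha<1$ of these quantities. A distribution of dislocations without stress is essentially the gradient of a field of rotations, so by the Sobolev inequality it cannot concentrate near a curve. It follows that the sum is halved when $r$ is multiplied by a large constant, up to the elastic energy stored at that scale. At some scale close to $\eps$ we can then replace $\mu$ by a polyhedral measure with $\int|b|^\alpha d\Ha^1\le C$.

In the second part (Section~\ref{sec:poly}) we show that at most scales such a measure is close to a union of isolated straight lines, outside balls whose radii have small sum. The energy of these lines is bounded below by duality, using test stresses built in Section~\ref{sec:straight}. The results are stated in Section~\ref{sec:model} and proved in Section~\ref{sec:proofs}.

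Several tools come from earlier work. The selection of a good scale among logarithmically many follows the strategy of Conti, Garroni and M\"uller \cite{CGMu}. Projection on a translated grid is a form of the Federer--Fleming deformation, as in \cite{Wh,ABO}. Concave masses are familiar from branched transport \cite{Xia}, and the fact that a rectifiable curve is straight at most scales goes back to Jones \cite{Jo}.

\section{The model and the results}\label{sec:model}

Let $\Om\subset\R^3$ be a bounded, connected, Lipschitz open set. Let $\mathcal B\subset\R^3$ be a lattice with basis $b^1,b^2,b^3$, whose shortest nonzero vectors have length one. For $U$ open, $\MB(U)$ is the set of finite divergence-free measures
\[
\mu=b\otimes t\,\Ha^1\res\gamma ,
\]
where $\gamma\subset U$ is $1$-rectifiable, $t$ is its unit tangent and $b\colon\gamma\to\mathcal B$. Divergence and curl act on rows.

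We fix $p\in(1,2]$ and assume that $W\colon\R^{3\times3}\to[0,\infty)$ is continuous, is $C^2$ near $SO(3)$, and satisfies
\begin{equation}\label{growth}
C^{-1}\min\{s^2,s^p\}\le W(F)\le C\min\{s^2,s^p\},\qquad s=\dist(F,SO(3)).
\end{equation}
If $p=2$ (\emph{quadratic growth}) we set $\varphi_\eps=\eps^{-3}\varphi(\cdot/\eps)$, where $\varphi\in C_c^\infty(B_1)$ is a nonnegative mollifier. If $p<2$ (\emph{mixed growth}) there is no regularisation, and $\varphi_\eps$ denotes the Dirac mass at the origin. The admissible strains for $\mu\in\MB(\Om)$ are
\[
\mathcal{AS}_\eps(\mu):=\{\beta\in L^p(\Om;\R^{3\times3}):\ \curl\beta=\eps\,\mu*\varphi_\eps\ \text{in }\Om\}.
\]
For $p=2$ the convolution is computed with any extension of $\mu$ in $\MB(\R^3)$. We call $(\mu,\beta)$ admissible if $\mu\in\MB(\Om)$ and $\beta\in\mathcal{AS}_\eps(\mu)$, and set
\[
\mathcal F_\eps(\mu,\beta):=\frac1{\eps^2|\log\eps|}\int_\Om W(\beta)\,dx
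\]
for admissible pairs, $\mathcal F_\eps:=+\infty$ otherwise.

To describe the limit, fix $Q\in SO(3)$ and define the symmetric tensor $\C_Q$ by $\C_QA:A=D^2W(Q)[QA,QA]$. By \eqref{growth} this form is comparable to $|\sym A|^2$. We recall the following facts from \cite[Lemma 5.1]{CGO} and \cite[Section 2]{CGMar}. For $b\in\R^3$ and $t\in S^2$ there is a field $\eta_{b,t}$, homogeneous of degree $-1$ and invariant along $t$, such that
\begin{equation}\label{straight}
\curl\eta_{b,t}=b\otimes t\,\Ha^1\res\R t,\qquad \Div\C_Q\eta_{b,t}=0\ \text{ in }\R^3,\qquad
\varrho|\eta_{b,t}|+\varrho^2|\nabla\eta_{b,t}|\le C|b|,
\end{equation}
where $\varrho=\dist(\cdot,\R t)$. The integral of $\frac12\C_Q\eta_{b,t}:\eta_{b,t}$ over $\{r<\varrho<r'\}$ equals $\Psi_0(b,t)\log(r'/r)$ per unit length. The function $\Psi_0$ is continuous, quadratic in $b$ and comparable to $|b|^2$.

We set $\Psi_Q(b,t):=\Psi_0(Q^Tb,t)$. For $b\in\mathcal B$, its $\Ha^1$-elliptic envelope $\tilde\Psi_Q(b,t)$ is the infimum of $\int\Psi_Q\,d\Ha^1$ over the measures in $\MB(B_{1/2})$ that agree with $b\otimes t\,\Ha^1\res\R t$ near $\partial B_{1/2}$. By \cite[Theorem 3.1 and Lemma 3.2]{CGMas},
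\begin{equation}\label{lingrowth}
\tilde\Psi_Q\le\Psi_Q,\qquad C^{-1}|b|\le\tilde\Psi_Q(b,t)\le C|b|,
\end{equation}
and for bounded Lipschitz $U$ the functional
\[
\mathcal E_Q(\mu;U):=\int_{\gamma\cap U}\tilde\Psi_Q(b,t)\,d\Ha^1
\]
is the weak$^*$ lower semicontinuous envelope of $\int_{\gamma\cap U}\Psi_Q\,d\Ha^1$ on $\MB(U)$. The limit energy is
\[
\mathcal F_0(\mu,\beta,Q):=\int_\Om\frac12\C_Q\beta:\beta\,dx+\mathcal E_Q(\mu;\Om)
\]
on $\mathcal{AS}:=\{(\mu,\beta,Q)\in\MB(\Om)\times L^2(\Om;\R^{3\times3})\times SO(3):\curl\beta=0\}$, and $+\infty$ otherwise.

If $W(RF)=W(F)$ for all $R\in SO(3)$, then $\C_Q=D^2W(I)$ and $\mathcal F_0$ is the functional of \cite{GMS}. If $W(FR)=W(F)$, one recovers the line tension of \cite{CGMar}. We need neither invariance.

An exponent $q$ is called \emph{admissible} if $1<q<3/2$ and $q\le p$.

\begin{teo}[Compactness]\label{compactness}
Let $\eps_j\to0$ and $\mathcal F_{\eps_j}(\mu_j,\beta_j)\le C$. If $p=2$, assume also that
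\begin{equation}\label{mass}
\lim_{j\to\infty}\frac{\log(1+|\mu_j|(\Om))}{|\log\eps_j|}=0 .
\end{equation}
Then, along a subsequence, there are $(\mu,\beta,Q)\in\mathcal{AS}$ and rotations $Q_j\to Q$ such that, for every admissible $q$,
\begin{equation}\label{conv}
\mu_j\to\mu\ \text{ in }W^{-1,q}_{\rm loc}(\Om),\qquad
\frac{Q_j^T\beta_j-I}{\eps_j\sqrt{|\log\eps_j|}}\weak\beta\ \text{ in }L^q_{\rm loc}(\Om).
\end{equation}
\end{teo}

\begin{defin}\label{defconv}
A sequence $(\mu_j,\beta_j)$ converges to $(\mu,\beta,Q)$ if, for some rotations $Q_j\to Q$, the two limits in \eqref{conv} hold in the sense of distributions in $\Om$.
\end{defin}

\begin{teo}[$\Gamma$-convergence]\label{gamma}
Let $\eps_j\to0$.
\begin{enumerate}[(i)]
\item \emph{(Lower bound)} Let $(\mu_j,\beta_j)$ converge to $(\mu,\beta,Q)$, and assume \eqref{mass} if $p=2$. Then
\[
\mathcal F_0(\mu,\beta,Q)\le\liminf_{j\to\infty}\mathcal F_{\eps_j}(\mu_j,\beta_j).
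\]
\item \emph{(Upper bound)} Let $\Om$ be simply connected, with connected $C^2$ boundary. Every $(\mu,\beta,Q)\in\mathcal{AS}$ is the limit of a sequence with $\sup_j|\mu_j|(\Om)<\infty$ and
\[
\limsup_{j\to\infty}\mathcal F_{\eps_j}(\mu_j,\beta_j)\le\mathcal F_0(\mu,\beta,Q).
\]
\end{enumerate}
\end{teo}

The new statements are Theorem~\ref{compactness} and the lower bound. The upper bound is essentially that of \cite{CGO,GMS,CGMar}. We take $\partial\Om$ connected there because a line joining two components of the boundary is not a limit of curls.

For quadratic growth, both \eqref{mass} and the range of $q$ are optimal.

\begin{prop}\label{optimal}
Let $p=2$.
\begin{enumerate}[(i)]
\item For every $a\in(0,1)$ there are admissible pairs $(\mu_\eps,\beta_\eps)$ converging to some $(\mu,0,I)\in\mathcal{AS}$ with $\mu\ne0$, such that
\[
|\mu_\eps|(\Om)\le C\eps^{-2a}|\log\eps|^2,\qquad \limsup_{\eps\to0}\mathcal F_\eps(\mu_\eps,\beta_\eps)\le(1-a)\mathcal F_0(\mu,0,I).
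\]
\item For every ball $B\subset\subset\Om$ there are admissible pairs such that
\[
\mathcal F_\eps(\mu_\eps,\beta_\eps)+\frac{|\mu_\eps|(\Om)}{|\log\eps|}\to0,\qquad
\min_{R\in SO(3)}\frac{\|\beta_\eps-R\|_{L^{3/2}(B)}}{\eps\sqrt{|\log\eps|}}\to\infty .
\]
\end{enumerate}
\end{prop}

\begin{cor}[Core energy]\label{core}
Let $p=2$, let $\Om$ be as in Theorem~\ref{gamma}(ii), and let $0<\kappa_\eps\to0$. The functionals $\mathcal F_\eps(\mu,\beta)+\kappa_\eps|\mu|(\Om)$ $\Gamma$-converge to $\mathcal F_0$ if and only if $\log\kappa_\eps/\log\eps\to0$. In that case sequences of bounded energy are compact in the sense of \eqref{conv}.
\end{cor}

\begin{oss}
A core energy of order $\eps^2$ per unit length corresponds to $\kappa_\eps=1/|\log\eps|$. Dilute sequences of bounded energy have bounded mass \cite{GMS}, so Theorem~\ref{gamma}(i) contains the lower bound of that paper. The weak $L^2$ compactness of the strains proved there is special to dilute sequences, by Proposition~\ref{optimal}(ii).
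\end{oss}

\paragraph{Notation.}
We write $(U)_r$ for the $r$-neighbourhood of $U$, $kB$ for the concentric dilate of a ball $B$, and $q'=q/(q-1)$. The norm of $W^{-1,q}(B)$ is dual to $\|\nabla\Phi\|_{L^{q'}}$ on $C_c^\infty(B)$. We fix an even mollifier of the form $\phi=\phi'*\phi'$, with $0\le\phi'\in C_c^\infty(B_{1/2})$, and write $\check\psi$ for the reflection of a kernel $\psi$. A \emph{partition of unity at scale $r$} consists of functions $\chi_z\in C_c^\infty(B_r(z);[0,1])$, $z\in r\Z^3$, with $\sum\chi_z=1$ and $|\nabla\chi_z|\le C/r$. The polyhedral elements of $\MB(\R^3)$ form the set $\Pol$.

The flat norm in an open set $U$ is
\[
\Fl(\mu;U):=\sup\{\langle\mu,\Phi\rangle:\Phi\in C_c^\infty(U;\R^{3\times3}),\ |\curl\Phi|\le1\},\qquad \Fl(\mu):=\Fl(\mu;\R^3).
\]
It is lower semicontinuous in $\mu$ and superadditive on disjoint sets. By the Hahn--Banach theorem it is the least mass of a measure $S$ with $\curl S=\mu$ in $U$.

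If $\nu\in\MB(\R^3)$ is supported in a closed ball of radius $r$, it is the curl of its cone $\Sigma$. This is a measure $b\otimes n\,\Ha^2$ on a rectifiable surface in the same ball, with normal $n$ and $b\in\mathcal B$. The cone estimate and the isoperimetric inequality \cite[4.1.11, 4.2.10]{Fe}, applied to each component, give
\begin{equation}\label{cone}
|\Sigma|(\R^3)\le Cr|\nu|(\R^3),\qquad \Fl(\nu)\le C|\nu|(\R^3)^2 .
\end{equation}
Finally, the \emph{content} $\cont(Z)$ is the infimum of the sum of the radii over all countable covers of $Z$ by open balls. By Vitali's lemma, every finite positive measure $\pi$ satisfies
\begin{equation}\label{vitali}
\cont\big(\{x:\pi(B_r(x))>tr\text{ for some }r>0\}\big)\le5\pi(\R^3)/t .
\end{equation}

\section{Straight dislocations and rigidity}\label{sec:straight}

\subsection{A dual cell problem}

Fix $Q$ and write $\C=\C_Q$, with inverse $\C^{-1}$ on symmetric matrices. For $H\ge2$ let $w(\xi):=\min\{1,|\xi|^2,H^2|\xi|^{-2}\}$. For a symmetric field $E\in L^2(\R^3;\R^{3\times3})$, with unitary Fourier transform $\hat E$, the energy at the scales between $s/H$ and $s$ is measured by
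\[
G_s(E):=\int_{\R^3}w(s\xi)\,\frac12\C\hat E:\overline{\hat E}\,d\xi .
\]
For $\Phi\in C_c^\infty(\R^3;\R^{3\times3})$ such that $\sigma=\curl\Phi$ is symmetric, let
\[
\mathcal N_s(\Phi):=\int_{\R^3}\frac12\C^{-1}\sigma:\sigma+\|\C^{-1}\|\Big(\frac{|\Phi|^2}{s^2}+\frac{s^2}{H^2}|\nabla\sigma|^2\Big)dx .
\]
Since $1/w\le1+|\xi|^{-2}+H^{-2}|\xi|^2$ and $|\hat\sigma|\le|\xi||\hat\Phi|$, Plancherel's theorem and Young's inequality give
\begin{equation}\label{dual}
\int_{\R^3}\sigma:E\,dx-\mathcal N_s(\Phi)\le G_s(E).
\end{equation}
For a closed segment $J$ of length $s$, let $T_J$ be the open cylinder with axis $J$ and radius $s$.

\begin{lem}\label{test}
For every $\delta\in(0,1)$ there are $H\ge e^{3/\delta}$ and $C_\delta$ with the following property. For every $b\in\R^3$ and every segment $J$, of length $s$ and direction $t$, there is $\Phi\in C_c^\infty(T_J;\R^{3\times3})$, supported at distance at least $s/C_\delta$ from $\partial T_J$, such that $\curl\Phi$ is symmetric, $|\nabla\Phi|\le C_\delta|b|/s$, and
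\[
\int_Jb\cdot\Phi t\,d\Ha^1-\mathcal N_s(\Phi)\ge(1-\delta)\,s\,\Psi_0(b,t)\log H .
\]
\end{lem}

\begin{proof}
By scaling we may take $s=1$ and $J$ centred at the origin. Choose $\chi\in C_c^\infty(T_J;[0,1])$ equal to one where $\varrho\le\frac12$ and $|x\cdot t|\le\frac12(1-\frac\delta4)$. The constants below depend on $\delta$, but not on $H$, $b$ or $t$.

We localise $\sigma_0:=\C\eta_{b,t}$ through a Beltrami stress function. Let $\mathcal LA:=A^T-(\operatorname{tr}A)I$, which is an invertible map. A direct computation shows that $\curl\Phi$ is symmetric if and only if $\Div\mathcal L\Phi=0$. On a ball, every divergence-free field in $W^{k,3/2}$ is the curl of a field in $W^{k+1,3/2}$, with a linear estimate \cite{CM}. Applying this twice in $B_2$, we find
\[
\sigma_0=\curl\Phi_0,\qquad \mathcal L\Phi_0=\curl X,\qquad \|X\|_{W^{1,3}}\le C\|X\|_{W^{2,3/2}}\le C|b| .
\]
The field $\Phi_1:=\mathcal L^{-1}\curl(\chi X)$ has symmetric curl, equal to $\chi\sigma_0+\sigma_1$, and $\|\Phi_1\|_{L^3}+\|\sigma_1\|_{L^3}\le C|b|$.

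Let $h=1/H$ be small and $\Phi:=\Phi_1*\phi_h$. By \eqref{straight},
\[
\sigma:=\curl\Phi=\chi\sigma_0\one_{\{\varrho>h\}}+\sigma_2+\sigma_1*\phi_h,\qquad
|\sigma_2|+h\big|\nabla\big((\chi\sigma_0)*\phi_h\big)\big|\le\frac{C|b|h}{(\varrho+h)^2}.
\]
Hence $\Phi$, $\sigma_2$, $\sigma_1*\phi_h$ and $h\nabla\sigma$ have $L^2$ norm at most $C|b|$, and
\[
\mathcal N_1(\Phi)\le\Psi_0(b,t)\log H+C|b|^2\sqrt{\log H}.
\]
Moreover $\int|\eta_{b,t}|\,(|\sigma_2|+|\sigma_1*\phi_h|)\,dx\le C|b|^2$, where we use $\eta_{b,t}\in L^{3/2}(B_2)$ for the second term. Therefore
\[
\int_Jb\cdot\Phi t\,d\Ha^1=\int\eta_{b,t}:\sigma\,dx\ge2\Big(1-\frac\delta4\Big)\Psi_0(b,t)\log H-C|b|^2 .
\]
Since $\Psi_0\ge c|b|^2$, it suffices to take $H$ large.
\end{proof}

\subsection{The core scale and rigidity}

Let $(\mu,\beta)$ be admissible. We define a measure on $\Om$ by
\[
\lambda:=\eps^{-2}W(\beta)\,dx+|\mu|\quad\text{if }p=2,\qquad\qquad \lambda:=\eps^{-2}W(\beta)\,dx\quad\text{if }p<2,
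\]
and set
\[
d(x,r):=\frac{\Fl(\mu;B_{5r}(x))}{r^2},\qquad \theta(x,r):=\frac{\lambda(B_{12r}(x))}{r},\qquad
\alpha_0:=\max\Big\{\frac34,\frac{3-p}2\Big\}.
\]
If $\alpha\in(\alpha_0,1)$, then $1/\alpha$ is an admissible exponent, because $p(3-p)\ge2$. The next lemma allows us to treat the two models together.

\begin{lem}\label{corelem}
There is $c_0\in(0,1]$, with $c_0=1$ if $p=2$, such that the following holds with $r_0:=c_0\eps$.
\begin{enumerate}[(i)]
\item If $\alpha\in(\alpha_0,1)$ and $B_{12r_0}(x)\subset\Om$, then $d(x,r_0)^\alpha\le C\theta(x,r_0)$.
\item If $q$ is admissible, $B$ has radius at least $r_0$, $2B\subset\Om$ and $\Phi\in C_c^\infty(B;\R^{3\times3})$, then
\[
|\langle\mu,\Phi\rangle|\le C\lambda(2B)\|\Phi\|_{L^\infty}+C\eps^{2/q-1}\lambda(2B)^{1/q}\|\nabla\Phi\|_{L^{q'}} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Quadratic growth.} Here (ii) is obvious. For (i), write $\theta=\theta(x,r_0)$. By slicing there is $s\in(5r_0,10r_0)$ such that the boundary of $\mu\res B_s(x)$ consists of finitely many points of $\partial B_s(x)$, with $\sum|b|\le C\theta$. Join these points to a fixed point of the sphere by arcs. This gives an element of $\MB(\R^3)$ of mass at most $C\theta r_0$, which equals $\mu$ in $B_s(x)$. By \eqref{cone}, $d(x,r_0)\le C\min\{\theta,\theta^2\}\le C\theta^{1/\alpha}$.

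\emph{Mixed growth.} Let $U\subset\subset\Om$ be a ball of radius at most $5r_0$, and $\tau:=\lambda(U)/\eps$. Let $g$ equal $\dist(\beta,SO(3))$ where this exceeds one, and zero elsewhere. Then $\int_Ug^p\le C\eps^3\tau$.

Closing $\mu$ outside $U$ as above and taking the cone $\Sigma$, we have $\mu=\curl\Sigma$ in $U$. Thus $\eps^{-1}\beta-\Sigma=D(\sum_iv_ib^i)$, where the functions $v_i\in SBV(U)$ have integer jumps and $|\nabla v_i|\le C\eps^{-1}(1+g)$. By the chain rule, $u_i:=e^{2\pi\mathrm iv_i}$ belongs to $W^{1,p}(U;S^1)$. If $\bar u_i$ is its mean, the usual potential estimate gives
\[
|u_i(y)-\bar u_i|\le Cc_0+\frac C\eps\int_U\frac{g(z)}{|y-z|^2}\,dz .
\]
Fix $c_0$ so that $Cc_0\le\frac14$. By the Hardy--Littlewood--Sobolev inequality, the set $A:=\bigcup_i\{|u_i-\bar u_i|\ge\frac12\}$ satisfies
\[
|A|\le C\eps^3\min\{1,\tau^{3/(3-p)}\}.
\]

Let $e^{2\pi\mathrm ia_i}$ be a point of $S^1$ nearest to $\bar u_i$. Outside $A$ we have $|u_i-e^{2\pi\mathrm ia_i}|<1$, so $v_i$ is within $\frac14$ of $a_i+\Z$. Take a smooth $1$-periodic function $f$ with $f'=1$ on $[-\frac14,\frac14]$. Then $f(v_i-a_i)\in W^{1,p}(U)$, and
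\[
\zeta:=\beta-\eps\nabla\sum_if(v_i-a_i)b^i
\quad\text{satisfies}\quad\curl\zeta=\eps\mu,\quad|\zeta|\le C(1+g)\one_A .
\]
It follows that
\begin{equation}\label{zeta}
\int_U|\zeta|^q\le C\eps^3\tau\quad(1\le q\le p),\qquad
\int_U|\zeta|\le|A|^{1-1/p}\|\zeta\|_{L^p}\le C\eps^3\tau^{2/(3-p)} .
\end{equation}
With $U=B_{5r_0}(x)$ we get $d(x,r_0)\le C\min\{\tau,\tau^{2/(3-p)}\}\le C\tau^{1/\alpha}$, which proves (i).

For (ii), take a partition of unity at scale $r_0/4$ and the fields $\zeta_z$ of the corresponding balls. Then $\eps\langle\mu,\Phi\rangle=\sum_z\int\zeta_z:\curl(\chi_z\Phi)$, and we apply the first estimate in \eqref{zeta} with the exponents $1$ and $q$.
\end{proof}

Sharp rigidity estimates for incompatible fields are proved in \cite{MSZ,CG}. The following subcritical version is enough here.

\begin{lem}[Rigidity]\label{rigidity}
Let $q$ be admissible. For every ball $B\subset\Om$,
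\begin{equation}\label{rig1}
\min_{R\in SO(3)}\|\beta-R\|_{L^q(B)}\le C\|\dist(\beta,SO(3))\|_{L^q(B)}+C\|\curl\beta\|_{W^{-1,q}(B)} .
\end{equation}
If $r\ge r_0$ and $B_{12r}(x)\subset\Om$, there is $R\in SO(3)$ such that, with $\theta=\theta(x,r)$,
\begin{equation}\label{rig2}
\Big(\fint_{B_{3r}(x)}|\beta-R|^q\Big)^{1/q}\le C\,\frac\eps r\,(\theta^{1/2}+\theta).
\end{equation}
\end{lem}

\begin{proof}
By duality, the $L^q$ distance of $\beta$ from the gradients is the supremum of $\int\beta:g$ over divergence-free $g\in C_c^\infty(B)$ with $\|g\|_{L^{q'}}\le1$. Such a $g$ equals $\curl\Phi$ for some $\Phi\in C_c^\infty(B)$ with $\|\nabla\Phi\|_{L^{q'}}\le C$ \cite{CM}. So \eqref{rig1} reduces to the case of gradients, which is the theorem of Friesecke, James and M\"uller \cite{FJM} in $L^q$ (see \cite{CDM}).

We apply \eqref{rig1} in $B_{3r}(x)$. By \eqref{growth} and H\"older's inequality,
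\[
\Big(\fint_{B_{3r}(x)}\dist^q(\beta,SO(3))\Big)^{1/q}\le C\Big(\frac{\eps^2}{r^2}\theta\Big)^{1/2}+C\Big(\frac{\eps^2}{r^2}\theta\Big)^{1/q}.
\]
As $q'>3$, test functions satisfy $\|\Phi\|_{L^\infty}\le Cr^{3/q-2}\|\nabla\Phi\|_{L^{q'}}$. Lemma~\ref{corelem}(ii), applied to $\Phi*\check\varphi_\eps$ in $B_{4r}(x)$, then gives
\[
r^{-3/q}\|\curl\beta\|_{W^{-1,q}(B_{3r}(x))}\le C\frac\eps r\theta+C\Big(\frac{\eps^2}{r^2}\theta\Big)^{1/q}.
\]
Since $\eps/r\le C$ and $\theta^{1/q}\le\theta^{1/2}+\theta$, we obtain \eqref{rig2}.
\end{proof}

We shall use the truncated Green--St.~Venant strain
\[
E:=\frac{\beta^T\beta-I}{2\eps}\ \text{ on }\{x\in\Om:\dist(\beta,SO(3))\le1\},\qquad E:=0\ \text{ elsewhere in }\R^3 .
\]
For all $R\in SO(3)$ and $q\in[1,2]$ it satisfies, in $\Om$,
\begin{equation}\label{green}
|E|^2\le C\eps^{-2}W(\beta),\qquad |\sym(R^T\beta-I)-\eps E|\le C|\beta-R|^q .
\end{equation}
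Indeed, the last difference is at most $\frac12|\beta-R|^2$ where $|\beta-R|\le1$, and at most $C|\beta-R|$ everywhere.

\section{A uniform estimate of a concave mass}\label{sec:uniform}

Let $(\mu_j,\beta_j)$ be as in Theorem~\ref{compactness}. In this section we omit the index $j$ and take it large. With $M:=|\log\eps|+\lambda(\Om)$, the hypotheses give
\begin{equation}\label{Msmall}
\eps^aM\to0\quad\text{for every }a>0 .
\end{equation}
For a polyhedral measure $\nu=b\otimes t\,\Ha^1\res\gamma$ let $\Ma(\nu):=\int_\gamma|b|^\alpha d\Ha^1$.

\begin{prop}\label{uniform}
Let $\alpha\in(\alpha_0,1)$ and let $B$ be a ball with $10B\subset\subset\Om$. There is $A\ge1$, independent of $j$, such that for every large $j$ some $\nu\in\Pol$ satisfies
\[
\Ma(\nu)\le A,\qquad \Fl(\mu-\nu;2B)\le A\eps^{2\alpha-1}.
\]
\end{prop}

We need two lemmas. The first is a deformation estimate in which only local flat norms of $\mu$ appear, and not its mass.

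\begin{lem}\label{grid}
Let $U$ be a ball with $(U)_{8r}\subset\Om$, and $\mathcal Z:=r\Z^3\cap(U)_{3r}$. There is a polyhedral $\nu\in\MB(U)$ such that
\[
\Ma(\nu)\le Cr\sum_{z\in\mathcal Z}d(z,r)^\alpha,\qquad \Fl(\mu-\nu;U)\le Cr^2\sum_{z\in\mathcal Z}d(z,r).
\]
If $\sum_{\mathcal Z}d(z,r)^\alpha<c_1$, then $\nu=0$. The constants $C$ and $c_1>0$ are universal.
\end{lem}

\begin{proof}
Let $r=1$, and choose $S_z$ with $\curl S_z=\mu$ in $B_5(z)$ and with mass $d_z:=d(z,1)$. Let $f_i(x)$ be the common face of the unit cubes centred at $x$ and $x+e_i$. The flux through it is
\[
F_i(x):=\sum_{\gamma\cap f_i(x)}b\,\sign(t\cdot e_i).
\]
By the area formula, $F_i$ is a locally integrable function with values in $\mathcal B$, and it is the convolution of $\mu e_i$ with the area measure of a fixed square. For almost every $y\in[0,1)^3$ we can define
\[
\nu_y:=\sum_{x\in y+\mathcal Z}\sum_{i=1}^3F_i(x)\otimes e_i\,\Ha^1\res[x,x+e_i].
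\]
We claim that
\begin{equation}\label{gridav}
\int_{[0,1)^3}|F_i(z+y)|\,dy\le4d_z,\qquad \int_{[0,1)^3}\Fl(\mu-\nu_y;U)\,dy\le C\sum_{z\in\mathcal Z}d_z .
\end{equation}
These estimates do not involve the lattice. If we mollify $\mu$ and the $S_z$, the fluxes converge in $L^1$. By Fatou's lemma and lower semicontinuity we may therefore prove \eqref{gridav} for $\mu$ and $S_z$ smooth in $B_4(z)$. The first estimate is then Stokes' theorem on $f_i(z+y)$.

For the second, fix $y$ and consider the unit cubes centred at the points $x\in y+\Z^3$. Let $m_y$ be the sum of Lebesgue measure, $\Ha^2$ on their faces and $\Ha^1$ on their edges. Given $\Phi\in C_c^\infty(U)$ with $|\curl\Phi|\le1$, set
\[
\Pi:=\sum_{x,i}\Big(\int_{[x,x+e_i]}\Phi e_i\,d\Ha^1\Big)\otimes e_i\,\Ha^2\res f_i(x),
\]
so that $\langle\mu,\Pi\rangle=\langle\nu_y,\Phi\rangle$. The measure $\curl\Pi$ lies on the edges of the cubes, and its multiplicities are circulations of $\Phi$ around unit squares. Hence $|\curl\Pi|\le Cm_y$.

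For $x'$ in the cube centred at $x$, let $v(x')$ be the line integral of $\Phi$ along $[x,x']$. Stokes' theorem on triangles gives $|\nabla v-\Phi|\le C$ inside the cubes. It also shows that the jump of $v$ across $f_i(x)$ differs from $-\int_{[x,x+e_i]}\Phi e_i$ by at most $C$. Thus $\Xi:=\Phi-\Pi-Dv$ is supported in $(U)_1$ and satisfies $|\Xi|+|\curl\Xi|\le Cm_y$. Using $\Div\mu=0$ and a partition of unity at scale one,
\[
\langle\mu-\nu_y,\Phi\rangle=\langle\mu,\Xi\rangle=\sum_z\langle S_z,\curl(\chi_z\Xi)\rangle\le C\sum_{z\in\mathcal Z}\int_{B_1(z)}|S_z|\,dm_y .
\]
The right-hand side does not depend on $\Phi$, and the average of $m_y$ over $y$ is a multiple of Lebesgue measure. This proves \eqref{gridav}.

By Jensen's and Chebyshev's inequalities, there is $y$ with
\[
\sum_{z,i}|F_i(z+y)|^\alpha\le C\sum_zd_z^\alpha,\qquad \Fl(\mu-\nu_y;U)\le C\sum_zd_z .
\]
We take $\nu=\nu_y\res U$, which is divergence-free in $U$ because it differs from $\mu$ by a curl. If $C\sum d_z^\alpha<1$ then all the fluxes $F_i(z+y)$ vanish, since they belong to $\mathcal B$.
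\end{proof}

The second lemma compares two scales. Set $a(z,r):=r^2\sup_{B_{2r}(z)}|\nabla\phi_r*E|$.

\begin{lem}\label{step}
Let $K\ge2$ be an integer, $r\ge r_0$, $x\in r\Z^3$ and $B_{30Kr}(x)\subset\Om$. Then, with $\mathcal Z:=r\Z^3\cap B_{10Kr}(x)$,
\[
d(x,Kr)^\alpha\le CK^{\alpha-2}\sum_{z\in\mathcal Z}d(z,r)^\alpha+C_K\sum_{z\in\mathcal Z}\Big(a(z,r)^2+\Big(\frac\eps r\Big)^{1-\alpha}\theta(z,r)\Big),
\]
where $C$ does not depend on $K$.
\end{lem}

\begin{proof}
Write $d_z,a_z,\theta_z$ for the values at $(z,r)$, and let $\Delta:=\sum_{\mathcal Z}d_z^\alpha$ and $U:=B_{5Kr}(x)$. Since $\alpha\ge\frac23$,
\begin{equation}\label{easy}
\Big(K^{-2}\sum_{\mathcal Z}d_z\Big)^\alpha\le K^{-2\alpha}\Delta\le K^{\alpha-2}\Delta .
\end{equation}
If $\Delta<c_1$, Lemma~\ref{grid} gives $d(x,Kr)\le CK^{-2}\sum d_z$, and we are done. So assume $\Delta\ge c_1$.

\emph{Step 1: Mollification.} Let $\psi:=\varphi_\eps*\phi_r$, which is supported in $B_{2r}$, and $f:=\eps^{-1}\beta*\phi_r$. Then $\curl f=\mu*\psi$. Take $\Phi\in C_c^\infty(U)$ with $|\curl\Phi|\le1$. Each row of $\Phi$ satisfies
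\[
\Phi(y+h)-\Phi(y)=\nabla_y\int_0^1\Phi(y+sh)\cdot h\,ds+\int_0^1\curl\Phi(y+sh)\times h\,ds .
\]
Averaging in $h$, we get $\Phi-\Phi*\check\psi=\nabla v+\Xi$, with $v$ and $\Xi$ smooth and supported in $(U)_{2r}$, $|\Xi|\le2r$ and $|\curl\Xi|\le2$. A partition of unity at scale $r$ gives $\langle\mu-\mu*\psi,\Phi\rangle=\sum_z\langle\mu,\chi_z\Xi\rangle\le Cr^2\sum_{\mathcal Z}d_z$. Also $\langle\mu*\psi,\Phi\rangle\le\int_U|f-F|$ for every constant matrix $F$. If $V$ is the cube with centre $x$ and side $(10K+1)r$, we conclude that
\begin{equation}\label{st1}
d(x,Kr)\le CK^{-2}\sum_{\mathcal Z}d_z+CK\min_F\fint_Vr|f-F| .
\end{equation}

\emph{Step 2: A Sobolev inequality with exponent $\alpha$.} Let $o_z:=r^2\sup_{B_{2r}(z)}|\nabla f|$. We claim that
\begin{equation}\label{st2}
\Big(\min_F\fint_Vr|f-F|\Big)^\alpha\le CK^{-2}\sum_{\mathcal Z}o_z^\alpha .
\end{equation}
We may assume that $r=1$ and that $f$ is scalar. Let $\bar f$ equal $f(z)$ on the unit cube centred at $z$, and let $F$ be a median of $\bar f$ in $V$. The function $g:=\sign(\bar f-F)|\bar f-F|^\alpha$ has median zero, and its jumps on the faces of the cube centred at $z$ are at most $2o_z^\alpha$. Since $3\alpha/2\ge1$, the Sobolev--Poincar\'e inequality in $BV(V)$ gives
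\[
\Big(\fint_V|\bar f-F|\Big)^\alpha\le\Big(\fint_V|g|^{3/2}\Big)^{2/3}\le CK^{-2}|Dg|(V)\le CK^{-2}\sum_{\mathcal Z}o_z^\alpha .
\]
Together with $(\fint_V|f-\bar f|)^\alpha\le CK^{-3\alpha}\sum o_z^\alpha$, this proves \eqref{st2}.

\emph{Step 3: Estimate of $o_z$.} The curl of a skew-symmetric field controls its gradient pointwise. Hence every smooth matrix field satisfies $|\nabla G|\le C(|\curl G|+|\nabla\sym G|)$. We apply this to $G=R^Tf$, where $R$ is given by \eqref{rig2} at $(z,r)$ with $q=1/\alpha$. In $B_{2r}(z)$ we have $|\curl G|=|\mu*\psi|\le Cr^{-2}d_z$ and, by \eqref{green},
\[
|\nabla\sym G|\le|\nabla\phi_r*E|+\frac C{\eps r}\fint_{B_{3r}(z)}|\beta-R|^q .
\]
Using \eqref{rig2}, then Young's inequality and $\eps/r\le C$, we find
\[
o_z^\alpha\le C\Big(d_z^\alpha+a_z^\alpha+\Big(\frac\eps r\Big)^{1-\alpha}(\theta_z^{1/2}+\theta_z)\Big)
\le Cd_z^\alpha+K^{-3}+C_K\Big(a_z^2+\Big(\frac\eps r\Big)^{1-\alpha}\theta_z\Big).
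\]
Finally $\sum_{\mathcal Z}K^{-3}\le C\le C\Delta/c_1$. The lemma follows from \eqref{easy}, \eqref{st1} and \eqref{st2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniform}]
Let $r_k:=K^kr_0$, and consider the $k\ge0$ with $r_k\le\eps^\alpha$. Let $B^k$ be obtained from $5B$ by reducing its radius by $20r_k$. Then $4B\subset B^k$ and $(B^{k+1})_{10r_{k+1}}\subset B^k$. Set
\[
D_k:=r_k\sum_{z\in r_k\Z^3\cap B^k}d(z,r_k)^\alpha,\qquad A_k:=r_k\sum_{z\in r_k\Z^3}a(z,r_k)^2 .
\]
Lemma~\ref{corelem}(i) gives $D_0\le CM$. Since $\phi=\phi'*\phi'$, we have $A_k\le Cr_k^2\|\nabla\phi'_{r_k}*E\|_{L^2}^2$. The sum $\sum_k|r_k\xi|^2|\widehat{\phi'}(r_k\xi)|^2$ is bounded uniformly in $\xi$, so Plancherel's theorem yields
\begin{equation}\label{LP}
\sum_kA_k\le C\|E\|_{L^2}^2\le C|\log\eps| .
\end{equation}

We sum Lemma~\ref{step} over $x\in r_{k+1}\Z^3\cap B^{k+1}$. Each $z$ occurs a number of times bounded independently of $K$, so
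\[
D_{k+1}\le CK^{\alpha-1}D_k+C_K\big(A_k+K^{k(\alpha-1)}M\big).
\]
Fix $K$ so that $CK^{\alpha-1}\le\frac12$, where we may assume $C\ge1$. Iterating,
\[
D_k\le CM(k+1)2^{-k}+C\sum_{l<k}2^{l-k}A_l .
\]
There are at least $c|\log\eps|$ indices with $\eps^{(1+\alpha)/2}\le r_k\le\eps^\alpha$. For these the first term tends to zero uniformly, by \eqref{Msmall}. The average of the second term over them is bounded, by \eqref{LP}. Hence $D_k\le C$ for one such $k$.

Lemma~\ref{grid}, with $U=3B$ and $r=r_k$, gives a polyhedral $\nu\in\MB(3B)$ with
\[
\Ma(\nu)\le C,\qquad \Fl(\mu-\nu;3B)\le Cr_k^2(D_k/r_k)^{1/\alpha}\le C\eps^{2\alpha-1}.
\]
By slicing, some sphere between $\partial(2B)$ and $\partial(3B)$ meets the support of $\nu$ transversally in finitely many points, with $\sum|b|^\alpha\le C$. We cut $\nu$ along this sphere and join these points to a fixed point by polygonal paths of bounded length outside $2B$. The resulting element of $\Pol$ has the required properties.
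\end{proof}

\section{Approximation of polyhedral measures}\label{sec:poly}

This section is purely geometric. The first lemma removes the part of a measure that lies in a set of small content.

\begin{lem}\label{removal}
Let $\nu\in\Pol$, let $V$ be open, let $Z$ be compact with $\cont(Z)<s$, and let $\delta\in(0,1]$. Set $s':=e^{1/\delta}s$. There are $\nu'\in\Pol$ and a finite union $Z'\supset Z\cap V$ of disjoint closed balls, with sum of radii at most $s'$, such that $\nu'=\nu$ outside $Z'$ and
\[
|\nu'|(Z')\le\delta\,|\nu|\big((V)_{2s'}\setminus Z\big),\qquad \Fl(\nu-\nu')\le Cs'|\nu|(\R^3).
\]
\end{lem}

\begin{proof}
Cover $Z$ by finitely many balls with sum of radii less than $s$, and apply the ball construction of \cite{Je,Sa}. That is, let each radius grow according to $\dot r=r$, and replace two closed balls that meet by one that contains both and has at most the sum of their radii. This gives, for $\tau\ge0$, families of disjoint closed balls with increasing union and sum of radii less than $e^\tau s$. Let $\mathcal G(\tau)$ consist of those that meet $V$. The annuli swept out are disjoint and do not meet $Z$, so the coarea formula gives
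\[
\int_0^{1/\delta}\sum_{B\in\mathcal G(\tau)}r(B)\sum_{\gamma\cap\partial B}|b|\;d\tau\le|\nu|\big((V)_{2s'}\setminus Z\big).
\]
Choose $\tau$ such that all crossings are transversal and the integrand is at most its mean. In each ball of $\mathcal G(\tau)$, replace $\nu$ by the segments that join the crossing points to the centre, with the same multiplicities. This defines $\nu'$ and proves the first estimate. The second follows from \eqref{cone} in each ball.
\end{proof}

Next we pass from a bound on $\Ma$ to a bound on the mass.

\begin{lem}\label{layers}
Let $\alpha\in(\frac34,1)$, $A\ge1$ and $\nu\in\Pol$ with $\Ma(\nu)\le A$.
\begin{enumerate}[(i)]
\item If $\frac1\alpha-1<\omega\le1$, then $|\langle\nu,\Phi\rangle|\le C(A,\alpha,\omega)\,[\Phi]_{C^{0,\omega}}$.
\item For every $\delta\in(0,1)$ there are $m=m(A,\alpha,\delta)\ge1$, $\nu'\in\Pol$ and $Y\subset\R^3$ such that $|\nu'|(\R^3)\le m$, $\cont(Y)\le\delta/m$, $\Fl(\nu-\nu')\le\delta$, and
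\[
\Fl(\nu-\nu';B_r(x))\le\delta r^2\qquad\text{for all }x\notin Y,\ r>0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $l\ge0$ let $Z_l$ be the union of the closed segments on which $|b|\ge2^l$. Then $\cont(Z_l)<A2^{-l\alpha}$ and $|\nu|(\R^3\setminus Z_l)\le A2^{l(1-\alpha)}$. Lemma~\ref{removal}, with $V=\R^3$ and $\delta=1$, gives $\nu_l\in\Pol$ of mass at most $2A2^{l(1-\alpha)}$. We have $\nu_0=0$, and we take $\nu_l=\nu$ once $Z_l$ is empty. Merging the balls of steps $l$ and $l+1$, we write $\nu_{l+1}-\nu_l=\sum_i\nu_{l,i}$, where the $\nu_{l,i}\in\Pol$ are supported in disjoint closed balls with centres $x_{l,i}$ and radii $r_{l,i}$, and
\[
\sum_ir_{l,i}\le CA2^{-l\alpha},\qquad \sum_i|\nu_{l,i}|(\R^3)\le CA2^{l(1-\alpha)} .
\]
Each $\nu_{l,i}$ annihilates constants. Thus $|\langle\nu,\Phi\rangle|\le CA^2[\Phi]_{C^{0,\omega}}\sum_l2^{l(1-\alpha-\alpha\omega)}$, which proves (i).

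For (ii), let $\nu':=\nu_L$ and $m:=2A2^{L(1-\alpha)}$, with $L$ to be chosen. Let $\Sigma_{l,i}$ be the cone over $\nu_{l,i}$. Let $\pi$ be the sum, over $l\ge L$ and all $i$, of the point masses at $x_{l,i}$ with weights $|\Sigma_{l,i}|(\R^3)^{1/2}$. By \eqref{cone} and the Cauchy--Schwarz inequality,
\[
\pi(\R^3)\le CA2^{-L(\alpha-1/2)},\qquad \Fl(\nu-\nu')\le\pi(\R^3)^2 .
\]
Let $Y$ consist of the balls $B_{2r_{l,i}}(x_{l,i})$ with $l\ge L$, and of the points $x$ such that $\pi(B_{2r}(x))>\sqrt\delta\,r$ for some $r$. If $x\notin Y$ and the support of $\Sigma_{l,i}$ meets $B_r(x)$, then $r_{l,i}<r$ and $x_{l,i}\in B_{2r}(x)$. Hence $\Fl(\nu-\nu';B_r(x))\le\pi(B_{2r}(x))^2\le\delta r^2$. Finally \eqref{vitali} gives $m\,\cont(Y)\le CA^2\delta^{-1/2}2^{L(3/2-2\alpha)}$. Since $\alpha>\frac34$, it suffices to take $L$ large.
\end{proof}

The last lemma provides, at most scales, the structure that diluteness would impose.

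\begin{lem}\label{straighten}
For $m\ge1$ and $\delta\in(0,1)$ there is $N_0$ with the following property. Let $\nu\in\Pol$ have mass at most $m$, and let $\mathcal K$ be a set of $N\ge N_0$ consecutive integers. For all but at most $\delta N$ of the $k\in\mathcal K$ there are $P\in\Pol$, a compact set $Z$, and a finite family $\mathcal J$ of segments of length $s=2^{-k}$ such that:
\begin{enumerate}[(a)]
\item $|P|(\R^3)\le Cm$ and $\Fl(\nu-P)\le\delta s$;
\item the cylinders $T_J$, $J\in\mathcal J$, are disjoint, and $P=b_J\otimes t_J\,\Ha^1\res J$ in $T_J$, with $b_J\in\mathcal B$;
\item $\cont(Z)\le\delta$ and $|P|\big(\R^3\setminus(Z\cup\bigcup_JT_J)\big)\le\delta$.
\end{enumerate}
The constant $C$ depends only on $\mathcal B$.
\end{lem}

\begin{proof}
\emph{Step 1: Inscribed polygons.} Each component of $\nu$ in the basis $b^1,b^2,b^3$ is an integer circulation on a finite graph. So $\nu$ is a finite sum of closed polygonal curves, each carrying a basis vector, of total length at most $Cm$. Parametrise such a curve $u$ by arc length, and continue it as a constant up to the first time which is an integer power of two. Let $u_l$ be its piecewise affine interpolation on $2^{-l}\Z$, taken constant if $2^{-l}$ exceeds the length of the parameter interval. The curves $u_l$ define $P_l\in\Pol$. This measure is a sum of at most $Cm2^l$ possibly overlapping segments of length at most $2^{-l}$, each carrying a basis vector.

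The derivatives $u_l'$ are the dyadic conditional expectations of $u'$, so their increments are orthogonal in $L^2$. Let $a_l$ be the sum of $\|u_{l+1}'-u_l'\|_{L^1}$ over all the curves. By the Cauchy--Schwarz inequality, $\sum_la_l^2\le Cm^2$. The difference $P_{l+1}-P_l$ bounds triangles of total area at most $C2^{-l}a_l$, and $P_l\to\nu$ as $l\to\infty$. Thus $2^l\Fl(\nu-P_l)\le C\sum_{l'\ge l}2^{l-l'}a_{l'}$, and
\begin{equation}\label{jones}
\sum_{l\in\Z}\big(2^l\Fl(\nu-P_l)\big)^2\le Cm^2 .
\end{equation}

\emph{Step 2: Bad pieces.} Let $\tau:=c\delta/m$ and $\Lambda:=1/\tau$, with $c$ a small constant. Fix $l$, write $\ell=2^{-l}$, and let $\Gamma_1,\dots,\Gamma_n$ be the segments of $P_l$, so that $n\ell\le Cm$. Call $\Gamma_a$ \emph{crowded} if more than $\Lambda$ of the segments are within distance $\ell$ of it.

For $i\ge3$ and $s=2^{-i}\ell$, divide every segment into pieces of length $s$ and at most one shorter piece. A piece $J\subset\Gamma_a$ with midpoint $x_J$ is \emph{bad} if one of the following holds, and \emph{good} otherwise:
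\begin{enumerate}[(1)]
\item $B_{10s}(x_J)$ contains an endpoint of one of the segments;
\item $\Gamma_a$ is crowded;
\item for some $a'$, $\dist(x_J,\Gamma_{a'})\le3s$ and $\max_J\dist(\cdot,\Gamma_{a'})>\tau s$.
\end{enumerate}
Let $Z_{l,i}$ be the union of the balls $\overline B_{2s}(x_J)$ over the bad pieces.

The pieces satisfying (1) contribute at most $Cns\le Cm2^{-i}$ to $\cont(Z_{l,i})$. For (2), take a maximal family of crowded segments with mutual distances larger than $3\ell$. No segment is within $\ell$ of two of them, so the family has at most $n/\Lambda$ members. By maximality the contribution of (2) is at most $Cn\ell/\Lambda\le\delta/3$.

Suppose that $J$ satisfies (3) but neither (1) nor (2). On $J$, the function $\dist(\cdot,\Gamma_{a'})$ is at most $4s$ and equals the distance from a line, so it is the modulus of an affine map. It is therefore at least half its maximum on a quarter of $J$. These pieces contribute at most
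\[
C\sum_{a,a'}\Ha^1\big(\{x\in\Gamma_a:\ \tau s/2\le\dist(x,\Gamma_{a'})\le4s\}\big),
\]
where $\Gamma_a$ is not crowded and $\dist(\Gamma_a,\Gamma_{a'})\le\ell$. For given $x$ and $a'$, the condition holds for at most $C\log(1/\tau)$ values of $i$. So the sum of these contributions over all $i$ is at most $C\Lambda m\log(1/\tau)$.

We conclude that there is $n_0=n_0(m,\delta)$ such that, for each $l$, all but $n_0$ integers $i\ge1$ satisfy
\begin{equation}\label{goodi}
i\ge3\quad\text{and}\quad\cont(Z_{l,i})\le\delta .
\end{equation}

\emph{Step 3: Choice of the scales.} Fix an integer $n_1\ge2n_0/\delta$. By \eqref{jones}, all but $n_2=n_2(m,\delta)$ integers $l$ satisfy
\begin{equation}\label{goodl}
\Fl(\nu-P_l)\le\delta\,2^{-l-n_1-1}.
\end{equation}
Consider the pairs $(l,i)$ with $1\le i\le n_1$ and $l+i\in\mathcal K$. At most $n_1n_2+(N+n_1)n_0$ of them violate \eqref{goodi} or \eqref{goodl}, and each $k\in\mathcal K$ comes from $n_1$ pairs. Hence $k=l+i$ for a pair satisfying both conditions, with at most $n_2+n_0+\delta N/2$ exceptions. This is at most $\delta N$ if $N_0$ is large. Fix such a pair and set $Z:=Z_{l,i}$. Note that $\Fl(\nu-P_l)\le\delta s/2$.

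\emph{Step 4: The cylinders.} The \emph{cluster} of a good piece $J\subset\Gamma_a$ is the set of indices $a'$ with $\dist(x_J,\Gamma_{a'})\le3s$. Since (1) and (3) fail, the segments of the cluster cross $T_J$ from base to base within distance $C\tau s$ of $J$. The other segments do not meet $\overline T_J$. Let $\mathcal J$ consist of the good pieces for which $a$ is the least index of the cluster.

If the cylinders of two pieces in $\mathcal J$ meet, their midpoints are at distance less than $3s$, so the index of each belongs to the cluster of the other. The pieces then lie on the same segment, and therefore coincide. Thus the cylinders are disjoint.

We check that their closures cover $\bigcup_a\Gamma_a\setminus Z$. A point $x$ of this set lies on a good piece $J'$. Let $a$ be the least index of the cluster of $J'$. Let $x'$ be the orthogonal projection of $x$ on $\Gamma_a$, so that $|x-x'|\le\tau s$, and let $J\subset\Gamma_a$ be a piece containing $x'$. Since $x\notin Z$, the piece $J$ is good, and $x\in\overline T_J$. Every segment in the cluster of $J$ passes within $\tau s$ of $x'$, hence belongs to the cluster of $J'$. So $J\in\mathcal J$.

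Finally, for each $J\in\mathcal J$ and each $a'$ in its cluster, replace $\Gamma_{a'}\cap T_J$ by $J$ together with two segments in the bases of $T_J$, keeping the endpoints. Let $P$ be the result. There are at most $Cm/s$ replacements. Each one adds length at most $C\tau s$ in the bases, and changes the measure by at most $C\tau s^2$ in flat norm. For $c$ small this gives (a), (b) and (c).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Compactness and lower bound}

We first extract a limit. That it belongs to $\mathcal{AS}$ will follow from the lower bound.

\begin{lem}\label{precompact}
Under the hypotheses of Theorem~\ref{compactness}, there are a subsequence, rotations $Q_j\to Q$, a distribution $\mu$ and a curl-free field $\beta$ such that \eqref{conv} holds for every admissible $q$.
\end{lem}

\begin{proof}
Let $10B\subset\subset\Om$, let $q$ be admissible and $\omega:=1-3/q'$. Choose $\alpha\in(\alpha_0,1)$ and $\omega'$ with $\frac1\alpha-1<\omega'<\omega$. Let $\nu_j$ be given by Proposition~\ref{uniform}, and write $\eps=\eps_j$, $\rho=\eps^\alpha$.

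Take $\Phi\in C_c^\infty(B)$ with $\|\nabla\Phi\|_{L^{q'}}\le1$, so that $[\Phi]_{C^{0,\omega}}\le C$. By Lemma~\ref{corelem}(ii),
\begin{align*}
|\langle\mu_j-\nu_j*\phi_\rho,\Phi\rangle|&\le|\langle\mu_j,\Phi-\Phi*\phi_\rho\rangle|+|\langle\mu_j-\nu_j,\Phi*\phi_\rho\rangle|\\
&\le CM\rho^\omega+C\eps^{2/q-1}M+C\eps^{2\alpha-1}\rho^{\omega-1}.
\end{align*}
This tends to zero, by \eqref{Msmall} and because $\alpha(1+\omega)>1$. By Lemma~\ref{layers}(i), $\nu_j*\phi_\rho$ is bounded in the dual of $C^{0,\omega'}$, a space into which $W_0^{1,q'}(B)$ embeds compactly. Hence $\mu_j$ is precompact in $W^{-1,q}(B)$, and so in $W^{-1,q}_{\rm loc}(\Om)$.

In particular $\|\curl\beta_j\|_{W^{-1,q}(B)}\le C\eps$. By \eqref{rig1} and \eqref{growth} there is a rotation $Q_j$ with $\|\beta_j-Q_j\|_{L^q(B)}\le C\eps\sqrt{|\log\eps|}$. The rotations obtained for overlapping balls, or for different exponents, differ by $O(\eps\sqrt{|\log\eps|})$. Since $\Om$ is connected, one sequence $Q_j$ serves for all of them, and a diagonal argument gives \eqref{conv}. The bound on $\curl\beta_j$ gives $\curl\beta=0$.
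\end{proof}

\begin{prop}[Local lower bound]\label{local}
Assume the hypotheses of Theorem~\ref{compactness}, and that \eqref{conv} holds for an admissible $q$, with $Q_j\to Q$. Let $10B\subset\subset\Om$. Then $\sym\beta\in L^2(B)$, $\mu\in\MB(B)$, and
\[
\mathcal E_Q(\mu;B)\le\mathcal G:=\limsup_{j\to\infty}\frac1{\eps_j^2|\log\eps_j|}\int_BW(\beta_j)\,dx-\int_B\frac12\C_Q\beta:\beta\,dx .
\]
\end{prop}

\begin{proof}
Write $\eps=\eps_j$ and $\eta_j:=(Q_j^T\beta_j-I)/\eps$. The objects $\lambda$, $M$ and $E$ are those of $(\mu_j,\beta_j)$, and $o(1)$ refers to $j\to\infty$ with all other parameters fixed.

\emph{Step 1: Linearisation.} Let $\tilde E:=E$ on $B\cap\{|\beta_j-Q_j|\le1/M\}$, and $\tilde E:=0$ elsewhere. On that set the polar decomposition $\beta_j=RU$ satisfies $R\to Q$ and $U\to I$ uniformly, and $\eps E=(U-I)+\frac12(U-I)^2$. A Taylor expansion of $W$ at $R$ gives
\begin{equation}\label{taylor}
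\tfrac12\C_Q\tilde E:\tilde E\le(1+o(1))\,\eps^{-2}W(\beta_j)\one_B .
\end{equation}
As in \eqref{green}, we also have
\begin{equation}\label{linerr}
|\sym\eta_j-\tilde E|\le C\eps^{-1}M|\beta_j-Q_j|^q\quad\text{in }B .
\end{equation}
The right-hand side tends to zero in $L^1(B)$, by \eqref{conv} and \eqref{Msmall}. Hence
\begin{equation}\label{weakE}
\tilde E/\sqrt{|\log\eps|}\weak\one_B\sym\beta\quad\text{in }L^2(\R^3),
\end{equation}
and in particular $0\le\mathcal G<\infty$.

Let $X:=\{x:\lambda(B_r(x))>M^2r\text{ for some }r>0\}$. By \eqref{vitali}, $\cont(X)\le5/M\to0$. Let $x\in\overline B\setminus X$, and let $\bar r$ be half the radius of $B$. For $\eps\le r\le\bar r$, \eqref{rig2} gives a rotation $R_r$ with $(\fint_{B_{3r}(x)}|\beta_j-R_r|^q)^{1/q}\le CM^2\eps/r$. Thus $|R_r-R_{2r}|\le CM^2\eps/r$ if $2r\le\bar r$. If $2r>\bar r$, then $|R_r-Q_j|\le CM^2\eps$ by \eqref{conv}. Summing over dyadic radii, $|R_r-Q_j|\le CM^2\eps/r$. By \eqref{linerr},
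\begin{equation}\label{linloc}
\int_{B\cap B_{3r}(x)}|\sym\eta_j-\tilde E|\le CM^4\Big(\frac\eps r\Big)^{q-1}r^2\qquad\text{for }x\in\overline B\setminus X,\ \eps\le r\le\bar r .
\end{equation}

\emph{Step 2: Choice of a scale.} Fix a concentric ball $B'\subset\subset B$ and $\delta\in(0,\frac18)$. We make the following choices, in this order.
\begin{itemize}
\item $H$ and $C_\delta$ are given by Lemma~\ref{test}.
\item $\alpha\in(\alpha_0,1)$ satisfies $2\alpha-1>1-\delta$, and $A$, $\nu$ are given by Proposition~\ref{uniform}.
\item $\delta_1\in(0,\delta)$ is small, depending on $\delta$, $C_\delta$, $B'$ and $B$, as required below.
\item $m$, $\nu'$, $Y$ are given by Lemma~\ref{layers}(ii) with parameter $\delta_1$, and $\delta_2:=\delta_1^2/m$.
\end{itemize}
The numbers in this list do not depend on $j$, and from now on $C$ does not depend on them.

Let $\mathcal K:=\{k\in\Z:\eps^{1-\delta}\le2^{-k}\le\eps^\delta\}$, which has $N=(1-2\delta+o(1))|\log\eps|/\log2$ elements. The function $\sum_{k\in\mathcal K}w(2^{-k}\xi)$ is at most $\log_2H+4$, and tends to zero uniformly on bounded sets. We split the frequencies into a ball and its complement. On the ball we use \eqref{weakE} and weak lower semicontinuity, and then we let its radius tend to infinity. Together with \eqref{taylor}, this gives
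\[
\limsup_{j\to\infty}\frac1{|\log\eps|}\sum_{k\in\mathcal K}G_{2^{-k}}(\tilde E)\le(\log_2H+4)\,\mathcal G .
\]
Lemma~\ref{straighten}, for $\nu'$ and the parameters $m$ and $\delta_2$, applies to at least $(1-\delta)N$ of these scales. Since $\log H\ge3/\delta$, one of them, $s=2^{-k}$, satisfies
\begin{equation}\label{goodscale}
G_s(\tilde E)\le(1+C\delta)\,\mathcal G\log H+o(1).
\end{equation}
Let $P$, $Z$ and $\mathcal J$ be the corresponding objects.

\emph{Step 3: The energy of the cylinders.} Let $\mathcal J'$ be the set of $J\in\mathcal J$ such that
\begin{equation}\label{useful}
T_J\subset B,\qquad J\not\subset X\cup Y,\qquad \Fl(\mu_j-\nu;T_J)+\Fl(\nu'-P;T_J)\le\delta_1s^2 .
\end{equation}
Let $J\in\mathcal J'$ and $x\in J\setminus(X\cup Y)$. Then $T_J\subset B_{2s}(x)$. Lemma~\ref{layers}(ii), and \eqref{linloc} with $\eps/s\le\eps^\delta$, give
\begin{equation}\label{cylerr}
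\Fl(\mu_j-P;T_J)\le5\delta_1s^2,\qquad \int_{T_J}|\sym\eta_j-\tilde E|\le o(1)s^2,
\end{equation}
uniformly in $J$.

Let $\Phi_J$ be the field of Lemma~\ref{test} for the vector $Q_j^Tb_J$, and $\sigma_J:=\curl\Phi_J$. For large $j$ the field $\Phi_J*\check\varphi_\eps$ is supported in $T_J$, and it differs from $\Phi_J$ by at most $C_\delta|b_J|\eps/s$. Since $\sigma_J$ is symmetric,
\[
\int\sigma_J:\sym\eta_j\,dx=\int\sigma_J:\eta_j\,dx=\langle Q_j^T\mu_j,\Phi_J*\check\varphi_\eps\rangle .
\]
By \eqref{cylerr}, and because $|b_J|\le|b_J|^2$ for lattice vectors,
\[
\Big|\int\sigma_J:\tilde E\,dx-\int_JQ_j^Tb_J\cdot\Phi_Jt_J\,d\Ha^1\Big|\le CC_\delta(\delta_1+o(1))\,s|b_J|^2 .
\]
For $\delta_1$ small and $j$ large, Lemma~\ref{test} and $Q_j\to Q$ therefore give
\[
\int\sigma_J:\tilde E\,dx-\mathcal N_s(\Phi_J)\ge(1-2\delta)\,s\,\Psi_Q(b_J,t_J)\log H .
\]
The fields $\Phi_J$ have disjoint supports, so $\mathcal N_s$ is additive on them. We apply \eqref{dual} to their sum and use \eqref{goodscale}, obtaining
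\begin{equation}\label{sumcyl}
\sum_{J\in\mathcal J'}s\,\Psi_Q(b_J,t_J)\le(1+C\delta)\,\mathcal G+o(1).
\end{equation}

\emph{Step 4: Removal of the remainder.} Let $Z^*$ be the union of $Z$ and of the segments $J\in\mathcal J\setminus\mathcal J'$ with $T_J\subset B$. It is a compact set. By the choice of $\alpha$, $\Fl(\mu_j-\nu;B)\le A\eps^{2\alpha-1}=o(s)$. By superadditivity, at most $2\delta_2/(\delta_1s)$ cylinders contained in $B$ violate the last condition in \eqref{useful}. Hence, for large $j$,
\[
\cont(Z^*)\le\delta_2+\cont(X)+\cont(Y)+2\delta_2/\delta_1<5\delta_1/m .
\]
We apply Lemma~\ref{removal} to $P$ and $Z^*$, with $V=B'$ and parameter $\delta$, and call the result $\tilde\mu_j$. Here $s'=5e^{1/\delta}\delta_1/m$. For $\delta_1$ small, $V':=(B')_{2s'}\subset\subset B$, so for large $j$ every cylinder meeting $V'$ is contained in $B$. By \eqref{lingrowth}, Lemma~\ref{straighten}(c) and \eqref{sumcyl},
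\[
\mathcal E_Q(\tilde\mu_j;B')\le(1+C\delta)\,\mathcal E_Q(P;V'\setminus Z^*)\le(1+C\delta)\,\mathcal G+C\delta+o(1).
\]
Moreover, passing through $\nu$, $\nu'$ and $P$,
\[
\Fl(\mu_j-\tilde\mu_j;B)\le o(1)+\delta_1+\delta_2s+Ce^{1/\delta}\delta_1\le\delta
\]
for $\delta_1$ small and $j$ large.

\emph{Conclusion.} Letting $\delta\to0$ slowly as $j\to\infty$, we obtain $\tilde\mu_j\in\Pol$ which converge to $\mu$ as distributions in $B$ and satisfy $\limsup_j\mathcal E_Q(\tilde\mu_j;B')\le\mathcal G$. Their masses in $B'$ are bounded, by \eqref{lingrowth}. The closure theorem for integral currents \cite[4.2.16]{Fe}, applied locally to each component, gives $\mu\in\MB(B')$. By lower semicontinuity, $\mathcal E_Q(\mu;B')\le\mathcal G$. Finally we let $B'$ increase to $B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{compactness} and~\ref{gamma}(i)]
Take the subsequence of Lemma~\ref{precompact}. We may assume that the measures $\eps_j^{-2}|\log\eps_j|^{-1}W(\beta_j)\,dx$ converge weakly$^*$ in $\Om$ to a measure $\pi$. By Proposition~\ref{local},
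\[
\pi_0:=\tfrac12\C_Q\beta:\beta\,dx+\tilde\Psi_Q(b,t)\,\Ha^1\res\gamma
\]
is a Radon measure on $\Om$, and $\pi_0(B)\le\pi(\overline B)$ whenever $10B\subset\subset\Om$. Approximating closed balls from outside and using the Besicovitch differentiation theorem, we get $\pi_0\le\pi$. Thus
\begin{equation}\label{global}
\pi_0(\Om)\le\liminf_{j\to\infty}\mathcal F_{\eps_j}(\mu_j,\beta_j).
\end{equation}
In particular $\mu\in\MB(\Om)$ and $\sym\beta\in L^2(\Om)$. Since $\curl\beta=0$, Korn's inequality gives $\beta\in L^2(\Om)$. This proves Theorem~\ref{compactness}.

For the lower bound we may assume that $\mathcal F_{\eps_j}(\mu_j,\beta_j)$ has a finite limit. Testing against a fixed function of integral one shows that the rotations of Definition~\ref{defconv} differ from those of Lemma~\ref{precompact} by $O(\eps_j\sqrt{|\log\eps_j|})$. Hence \eqref{conv} holds, along a subsequence, with the given rotations, and \eqref{global} is the assertion.
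\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{gamma}(ii)]
We follow \cite{CGO,GMS,CGMar}. By \cite[Theorem 3.1]{CGMas} and \cite[Lemma 6.4]{CGO}, combined as in the proof of the upper bound in \cite{GMS}, there are $\nu_n\in\Pol$, with supports $\gamma_n$, which converge weakly$^*$ to $\mu$ in $\Om$ and satisfy
\[
\limsup_{n\to\infty}\int_{\gamma_n\cap\overline\Om}\Psi_Q\,d\Ha^1\le\mathcal E_Q(\mu;\Om).
\]
Also, $\beta$ is an $L^2$ limit of bounded gradients. By a diagonal argument it suffices to treat $\mu\in\Pol$ and bounded $\beta$, with $\int_{\gamma\cap\overline\Om}\Psi_Q$ in place of $\mathcal E_Q$, and with rescaled strains converging in $L^1$.

By \cite[Theorem 4.1]{CGO} there is a solution of $\curl\eta=Q^T\mu$, $\Div\C_Q\eta=0$ in $\R^3$ with $|\eta|\le C/\varrho$, where now $\varrho=\dist(\cdot,\gamma)$. Near an interior point of a segment, $\eta$ differs from the field \eqref{straight} of that segment by a smooth field, by elliptic regularity. Balls of radius $r$ around the vertices carry an energy of at most $Cr|\log\eps|$ in $\{\varrho>\eps\}$. Hence
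\begin{equation}\label{ub}
\limsup_{\eps\to0}\frac1{|\log\eps|}\int_{(\Om)_\eps\cap\{\varrho>\eps\}}\frac12\C_Q\eta:\eta\,dx\le\int_{\gamma\cap\overline\Om}\Psi_Q(b,t)\,d\Ha^1 .
\end{equation}

Set $\beta_\eps:=Q(I+\eps\sqrt{|\log\eps|}\,\beta+\eps\,\eta*\varphi_\eps)\in\mathcal{AS}_\eps(\mu)$. The rescaled strains converge to $\beta$ in $L^1(\Om)$. The integral of $W(\beta_\eps)$ over $\{\varrho\le\eps|\log\eps|\}$ is at most $C\eps^2\log|\log\eps|$. This follows from $|\eta*\varphi_\eps|\le C/(\varrho+\eps)$ if $p=2$, and from the integrability of $\varrho^{-p}$ if $p<2$. On the rest of $\Om$ we have $\beta_\eps\to Q$ uniformly, and we expand $W$ at $Q$. The mixed term is negligible because $\eta\in L^1_{\rm loc}$. Jensen's inequality and \eqref{ub} give the required bound.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{optimal}]
(i) Let $(b,t)$ minimise $\Psi_I$ on $(\mathcal B\setminus\{0\})\times S^2$. Every competitor for $\tilde\Psi_I(b,t)$ has nonzero flux through almost every cross-section of $B_{1/2}$, and so has length at least one. Thus $\tilde\Psi_I(b,t)=\Psi_I(b,t)$. After a translation, $\R t$ meets $\Om$ and $\Ha^1(\R t\cap\partial\Om)=0$. Let $\mu$ be this line with multiplicity $b$, closed up far from $\Om$. Set
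\[
\rho:=\eps^{1-a},\qquad \ell:=\eps/|\log\eps|,\qquad \eta':=\eta_{b,t}\one_{\{\varrho<\rho\}\cap(\Om)_1}.
\]

The support of $\eta'$ meets at most $C\rho^2/\ell^3$ cubes of the grid of side $\ell$. The integral of $\eta'$ over one of them has the form $\sum_{i,k}c_{ik}\,b^i\otimes e_k$, with $|c_{ik}|\le C\ell^2$. At the centre of that cube we place, for each $(i,k)$, a square with area $|c_{ik}|$, normal $e_k$ and multiplicity $\sign(c_{ik})b^i$. Let $\Sigma$ be the sum of all these surface measures, and
\[
\mu_\eps:=\mu-\curl\Sigma,\qquad \beta_\eps:=I+\eps(\eta_{b,t}-\Sigma)*\varphi_\eps .
\]
This pair is admissible, and $|\mu_\eps|(\Om)\le C\rho^2/\ell^2$. It converges to $(\mu,0,I)$, since $|\Sigma|(\R^3)\le C\rho$.

The contributions of each cube to $\eta'$ and to $\Sigma$ have the same integral. Therefore
\[
|(\eta'-\Sigma)*\varphi_\eps|(x)\le\frac{C\ell}{\eps^4}\int_{B_{2\eps}(x)}|\eta'|\le\frac{C}{|\log\eps|\,(\varrho(x)+\eps)} .
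\]
This field tends to zero in $L^2(\Om)$, and $\beta_\eps\to I$ uniformly. By Taylor expansion and Jensen's inequality, only the energy of $\eta_{b,t}$ in $\{\varrho>\eps^{1-a}\}$ contributes to the limit. This gives the bound $(1-a)\Psi_I(b,t)\Ha^1(\R t\cap\Om)$.

(ii) We insert a small rotated grain. Fix a rotation $R_0\ne I$. Let $V\subset B$ be an open cube made of cubes of side $\eps$, whose side $\ell$ satisfies $\ell^2\sim\eps|\log\eps|^{3/4}$. Let $u(x):=(R_0-I)x$. Let $v$ be constant on each small cube, with values in $\eps\mathcal B$ and $|u-v|\le C\eps$. Set $\Sigma:=\eps^{-1}Dv\res V$ and
\[
\mu_\eps:=\curl\Sigma,\qquad \beta_\eps:=I+\big(\eps\Sigma+D((u-v)\one_V)\big)*\varphi_\eps .
\]
The measure $\mu_\eps\in\Pol$ lies on the edges of the grid in $\partial V$ and has bounded multiplicities. So its mass is at most $C\ell^2/\eps\le C|\log\eps|^{3/4}$. The field $\beta_\eps$ is bounded. Outside $(\partial V)_\eps$ it equals $R_0$ in $V$ and $I$ elsewhere. Hence $\mathcal F_\eps(\mu_\eps,\beta_\eps)\le C|\log\eps|^{-1/4}$, whereas $\|\beta_\eps-R\|_{L^{3/2}(B)}\ge c\ell^2$ for every rotation $R$.
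\end{proof}

\begin{proof}[Proof of Corollary~\ref{core}]
If $\log\kappa_\eps/\log\eps\to0$, a bound on the energy implies \eqref{mass}, so Theorems~\ref{compactness} and~\ref{gamma}(i) apply. The core term tends to zero along the sequences of Theorem~\ref{gamma}(ii). Otherwise $\kappa_{\eps_j}\le\eps_j^{3a}$ for some $a\in(0,1)$ and some sequence $\eps_j\to0$, and Proposition~\ref{optimal}(i) contradicts the lower bound.
\end{proof}

\end{document}
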